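\documentclass{article}
\usepackage{amsmath,amssymb,theorem,mathrsfs,enumitem}

\newcommand{\F}{{\mathscr F}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt,itemsep=3pt,parsep=0pt,label=(\roman*)]}
{\end{enumerate}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}
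{\nolinebreak $\Box$\end{trivlist}}

\title{A Sharp Effective Comparison of Stability\\ for Sheaves and Graded Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine when the stability of a sheaf on a projective scheme is
the GIT-stability of its module of sections in degrees $p$ to $q$. In
characteristic zero this holds for all $q>p\geq p_0$, and for every
character which admits stable points. The number $p_0$ is an explicit
function of the Hilbert polynomial alone. Examples attain it up to a
factor depending only on the dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Moduli spaces of sheaves are constructed by trading a sheaf for a
finite amount of linear algebra. One twists until there are many
sections, twists again until the relations among them become visible,
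and then shows that Geometric Invariant Theory singles out the stable
sheaves. The two twists usually come from boundedness arguments, which
do not say how much linear algebra is needed.

A particularly transparent form of this construction is due to Behrend,
Ciocan-Fontanine, Hwang and Rose~\cite{BCHR}. Let $Y$ be a projective
scheme in characteristic zero, with homogeneous coordinate ring $A$. To
a coherent sheaf $\F$ they attach the finite-dimensional graded
$A$-module
$$\Gamma_{[p,q]}\F=\bigoplus_{t=p}^q\Gamma\big(Y,\F(t)\big)\,.$$
Their main theorem \cite[Theorem~3.7]{BCHR} concerns a bounded family
of sheaves with a fixed Hilbert polynomial. It provides integers
$q\gg p\gg0$, depending on the family, such that a member $\F$ is
(semi)-stable precisely when $\Gamma_{[p,q]}\F$ is (semi)-stable for one
particular character of the gauge group, the extremal one.

We find the range of $p$, of $q$ and of the character in which this
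comparison holds, and we dispense with the bounded family. Write the
Hilbert polynomial as
$$\alpha(t)=a_0\binom t0+a_1\binom t1+\ldots+a_d\binom td\,,\qquad
a_i\in\zz\,,\quad a_d>0\,,$$
and put
\begin{equation}\label{pzero}
\|\alpha\|=\max_{0\leq i\leq d}|a_i|^{2^i}\,,\qquad
p_0(\alpha)=(50d)^{2^d}\,a_d\,\|\alpha\|\,.
\end{equation}
Call a character $\theta$ {\em positive} if it is positive on the
submodules $V_{>t}$, $p\leq t<q$, which every $[p,q]$-graded module $V$
possesses. For any other character there are no stable modules at all.
Our main result is:

\paragraph{Theorem} {\em Let $q>p\geq p_0(\alpha)$, and let $\theta$ be
any positive character. A coherent sheaf $\F$ on $Y$ with Hilbert
polynomial $\alpha$ is (semi)-stable if and only if $\F(p)$ is globally
generated and $\Gamma_{[p,q]}\F$ is a $\theta$-(semi)-stable module with
dimension vector $\alpha|_{[p,q]}$.}

\bigskip

The conditions on global generation and on the dimension vector hold
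for every $p$-regular sheaf. So the theorem of~\cite{BCHR} follows, with
$p$ the larger of $p_0(\alpha)$ and the regularity of the family, and
with any $q>p$, for instance $q=p+1$. The threshold does not depend
on~$Y$.

The ranges of $q$ and of $\theta$ cannot be enlarged. As for $p$, for
each $i\leq d-2$ we give stable sheaves for which the maximum
in~(\ref{pzero}) is attained at $a_i$, and for which the conclusion
fails up to a constant multiple of $p_0(\alpha)$. This happens even if
one allows $q\gg p$. Thus these exponents $2^i$ are optimal. The factor
$a_d$ is needed too, and $a_{d-1}$ can be made smaller than $a_d$ by a
twist. We do not claim that the constant $(50d)^{2^d}$, or the exponent
of $a_d$ inside $\|\alpha\|$, is optimal.

The closest earlier result besides~\cite{BCHR} is that of
\'Alvarez-C\'onsul and King~\cite{AK}, on which~\cite{BCHR} relies. For
$q\gg p\gg0$, a sheaf is semi-stable if and only if it is pure and
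$p$-regular, and its sections in the degrees $p$ and $q$ form a
semi-stable Kronecker module. There, as in Simpson's
construction~\cite{Simpson} and in the version of Greb, Ross and
Toma~\cite{GRT} for several polarizations, $q$ is so large that it
computes the Hilbert polynomials of all subsheaves generated in
degree~$p$. This argument is not available for $q=p+1$. On the
projective plane, three consecutive degrees are well understood through
Bridgeland stability, see~\cite{CH} and~\cite{LZ}. The model for an
explicit threshold is Gotzmann's theorem on the Hilbert
scheme~\cite{Gotzmann}. Effective regularity bounds for sheaves can be
found in~\cite{Langer} and~\cite{Dellaca}.

Both directions of our theorem come from one inequality. Suppose that
$\E$ has multiplicity at most $a_d$, and that no subsheaf of $\E$ has
larger reduced Hilbert polynomial than $\alpha$. Then every subspace
$W\subset\Gamma(Y,\E(t))$, with $t\geq p_0(\alpha)$, satisfies
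$$\frac{\dim A_1W}{\alpha(t+1)}\geq\frac{\dim W}{\alpha(t)}\,.$$
In general, these sheaves $\E$ do not form a bounded family. To prove the
inequality we take a subspace of least growth, as in Petridis' proof of
Pl\"unnecke's inequality~\cite{Petridis}, and pass to leading terms at a
general point, following Okounkov~\cite{Okounkov}. A density estimate,
of the kind familiar from minimal surfaces, shows that the resulting
sets of monomials are almost full. Macaulay's theorem then compares the
growth in a single step with the Hilbert polynomial.

Section~1 contains the estimates for monomial modules. Section~2
describes the positive characters. In Section~3 we prove the inequality
and the theorem. As an amplification, we treat arbitrary characteristic,
for globally generated sheaves. This covers every bounded family after a
twist, but we do not know whether the theorem holds in positive
characteristic exactly as stated above. Section~4 contains the examples.

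\subsubsection*{Notation and Conventions}

The ground field $\kk$ is algebraically closed. We say so when it has to
be of characteristic zero. The sheaf $\OO_Y(1)$ is very ample, and
$A=\kk\oplus\bigoplus_{t>0}\Gamma(Y,\OO(t))$. The polynomial $\alpha$ is
fixed, and $r=a_d$. The Hilbert polynomial of a sheaf $\E$ is $P_\E$. If
$\dim\E\leq d$, the {\em multiplicity} $e(\E)$ is the coefficient of
$\binom td$ in $P_\E$. Polynomials are ordered by their values at
$t\gg0$. Inequalities in parentheses are strict for stability and weak
for semi-stability.

\section{Growth of monomial modules}

\subsection{The constants}

Let $d\geq1$. Throughout this section, $s\geq0$ and $w$ are integers such
that
\begin{equation}\label{sw}
w\geq12r(s+d)\,,\qquad |a_{d-l}|\leq\tfrac1{12}w^{2^{l-1}}\quad
\text{for $1\leq l\leq d$}\,.
\end{equation}
We set
$$u_i=w^{2^{d-i}}\quad(1\leq i\leq d)\,,\qquad T=40d^3r\,u_1\,.$$
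Thus $w=u_d\leq\ldots\leq u_1$, $|a_{i-1}|\leq u_i/12$, and
$T\geq480d^4$. We fix an integer $p\geq T$, and write
$$N=p+s\,,\qquad\rho=\frac{\alpha(p+1)}{\alpha(p)}\,,\qquad
\rho_-=1+\frac{d-\frac12}{p}\,,\qquad\xi=\frac d{p-d}\,.$$
Note that $\sum_{l\geq1}\xi^l\leq2d/p$.

\begin{lem}\label{poly}
Let $f=\sum_{l\leq k}f_l\binom tl$, with $k\leq d$ and $f_k>0$. Suppose
that $\sum_{l\geq1}|f_{k-l}|\xi^l\leq\eta f_k$, where $\eta\leq\frac13$.
Then $f(p)\geq(1-\eta)f_k\binom pk$, and
$$\frac{k(1-2\eta)}{p-k+1}\leq\frac{f(p+1)}{f(p)}-1\leq
\frac{k(1+3\eta)}{p-k+1}\,.$$
\end{lem}
\begin{pf}
We have $\binom p{l-1}\leq\xi\binom pl$ for $l\leq d$. Hence
$f(p)=(1+\eta_1)f_k\binom pk$ and
$f(p+1)-f(p)=(1+\eta_2)f_k\binom p{k-1}$, with
$|\eta_1|,|\eta_2|\leq\eta$. Now divide.
\end{pf}

\begin{lem}\label{rho}
We have
\begin{items}
\item $\rho_-<\rho\leq1+2d/p$,
\item $(N+1)(\rho-1)\leq d+\frac{5d^2w}{6rp}$,
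\item $\alpha(p)>(r-1)\binom{N+d}d$.
\end{items}
\end{lem}
\begin{pf}
By~(\ref{sw}),
$$\sum_{l\geq1}|a_{d-l}|\xi^l\leq
\frac\xi{12}\Big(w+\frac{2du_1}p\Big)\leq\frac{dw}{6p}\,.$$
So Lemma~\ref{poly} applies to $\alpha$ with
$\eta=\frac{dw}{6rp}\leq\frac1{240d^2r}$. It gives
$\rho-1\geq d(1-2\eta)/p>\rho_--1$. We also have
$$\frac{N+1}{p-d+1}=1+\frac{s+d}{p-d+1}\leq1+\eta\,.$$
Therefore $(N+1)(\rho-1)\leq d(1+\eta)(1+3\eta)\leq d+5d\eta$. This is
(ii), and it implies the upper bound in (i). Finally,
$\binom pd\geq(1+\eta)^{-d}\binom{N+d}d$, so that
$\alpha(p)\geq r(1-2d\eta)\binom{N+d}d$. As $2dr\eta<1$, this proves
(iii).
\end{pf}

\subsection{Macaulay's theorem}

Let $S=\kk[z_0,\ldots,z_d]$. By setting $z_0=1$, we identify the
monomials of degree $j$ with
$$B_j=\{\beta\in\nn^d:|\beta|\leq j\}\,,\qquad|B_j|=\binom{j+d}d\,.$$
For $X\subset B_j$, the multiples of $X$ in degree $j+1$ form the set
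$X^+=X+B_1$. Macaulay's theorem~\cite{Macaulay} says that among the
subsets of $B_j$ of a given size, $|X^+|$ is smallest for the initial
segment in the lexicographic order with $z_0>\ldots>z_d$.

A non-empty initial segment in degree $N$ ends with a monomial
\begin{equation}\label{last}
z_0^{n_d+s}z_1^{n_{d-1}-n_d}\cdots z_{d-1}^{n_1-n_2}z_d^{p-n_1}\,,
\qquad -s\leq n_d\leq\ldots\leq n_1\leq p\,.
\end{equation}
This segment is contained in $B_{p-n_d}$. For $t\geq p$, its multiples of
degree $t+s$ form the segment which ends with $z_d^{t-p}$
times~(\ref{last}). Sorting them by the first exponent in which they
differ from this last monomial, we count
$1+\sum_{i=1}^d\binom{t-n_i+i-1}i$ of them. For $1\leq e\leq r$ and
$\bn=(n_1,\ldots,n_d)$ we therefore define the polynomial
$$\Lambda_\bn(t)=(e-1)\binom{t+s+d}d+1+\sum_{i=1}^d\binom{t-n_i+i-1}i\,.$$
Lexicographic segments have the least growth in free modules as well, by
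Hulett~\cite{Hulett} (see also~\cite{Gasharov}). We need the following
case, which does not involve the ground field.

\begin{prop}[Macaulay, Hulett]\label{mac}
Let $J\subset S(s)^{\oplus e}$ be a monomial submodule with
$\dim J_p>(e-1)|B_N|$. Choose $\bn$ as in~(\ref{last}) such that
$\dim J_p=\Lambda_\bn(p)$. Then $\dim J_t\geq\Lambda_\bn(t)$ for all
$t\geq p$.
\end{prop}

We also need two isoperimetric inequalities.

\begin{lem}\label{shadow}
\begin{items}
\item If $X\subset B_j$, then $|X^+|\geq\big(1+\frac d{j+1}\big)|X|$.
Equivalently, $|X^+|/|B_{j+1}|\geq|X|/|B_j|$.
\item If $X\subset B_N$ is non-empty and $x=|X|/|B_N|$, then
$$(N+1)\Big(\frac{|X^+|}{|X|}-1\Big)\geq d+(1-x)-\frac d{N+1}\,.$$
\end{items}
\end{lem}
\begin{pf}
For a monomial $m$ of degree $j$, give the pair $(m,z_l)$ the weight
$1+\deg_{z_l}m$. The pairs with given $m$ have total weight $j+d+1$, and
the pairs with given product have total weight $j+1$. This proves (i).

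For (ii), let $j$ be minimal with $|X|\leq|B_j|$. The initial segment of
size $|X|$ lies in $B_j$, so Macaulay's theorem and (i) give
$$(N+1)\Big(\frac{|X^+|}{|X|}-1\Big)\geq\frac{d(N+1)}{j+1}\geq
d+\frac{d(N-j)}{N+1}\,.$$
Each of the $N-j+1$ layers of $B_N\setminus B_{j-1}$ has at most
$\frac d{N+d}|B_N|$ elements. Hence $1-x\leq\frac{d(N-j+1)}{N+1}$.
\end{pf}

\subsection{Comparison with the Hilbert polynomial}

The next proposition turns an inequality for $t\gg0$ into an inequality
at $t=p$. It is the source of the exponents in~(\ref{pzero}). Put
$\Phi_\bn=\frac er\alpha-\Lambda_\bn$.

\begin{prop}\label{lex}
Let $\bn$ be as in~(\ref{last}), and suppose that $\Phi_\bn>0$. Then
$\Phi_\bn(p)>0$. If moreover $n_d\leq p/(10d)$, then
$\Phi_\bn(p+1)\leq\rho_-\Phi_\bn(p)$.
\end{prop}
\begin{pf}
By Vandermonde's identity,
$\Phi_\bn=\sum_{i=1}^d(n_i+\gamma_i)\binom t{i-1}$, where
\begin{equation}\label{gamma}
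\gamma_i=\frac er\,a_{i-1}-(e-1)\binom{s+d}{d-i+1}-i
-\sum_{j>i}\binom{j-1-n_j}{j-i+1}\,.
\end{equation}
Note that $\gamma_i\in\frac1r\zz$ depends only on $n_{i+1},\ldots,n_d$.
We claim that
\begin{equation}\label{small}
-s\leq n_j\leq u_j\text{ for all $j>i$}\quad\Longrightarrow\quad
|\gamma_i|<u_i\,.
\end{equation}
Indeed, by~(\ref{sw}) and $d-i+1\leq2^{d-i}$, each of the first three
terms of~(\ref{gamma}) has absolute value at most $u_i/12$. The $j$-th
term of the sum has absolute value at most
$u_j^{j-i+1}/(j-i+1)!\leq u_i/(j-i+1)!$, and
$\sum_{l\geq2}1/l!<\frac34$.

We now cut off the large entries of $\bn$. If $n_i\leq u_i$ for all $i$,
put $\bfm=\bn$ and $k=0$. Otherwise, let $k$ be the largest index with
$n_k>u_k$, and put $m_j=n_j$ for $j>k$ and $m_j=u_k$ for $j\leq k$. In
the second case, the coefficients of $\binom t{i-1}$ in $\Phi_\bfm$ and
in $\Phi_\bn$ agree for $i>k$, and for $i=k$ the coefficient in
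$\Phi_\bfm$ is positive by~(\ref{small}). So $\Phi_\bfm>0$ in both cases.

Since $-s\leq m_j\leq u_j$ for all $j$, the coefficients of $\Phi_\bfm$
have absolute value at most $2u_1$. The leading one is at least $1/r$,
and the degree is at most $d-1$. So Lemma~\ref{poly} applies with
$\eta=4dru_1/p\leq1/(10d)$. It shows that $\Phi_\bfm(p)>0$ and
$$\frac{\Phi_\bfm(p+1)}{\Phi_\bfm(p)}\leq
1+\frac{d-1}{p-d}\Big(1+\frac3{10d}\Big)\leq\rho_-\,.$$

It remains to treat $\Phi_\bn-\Phi_\bfm=\sum_{j=1}^kD_j$, where
$$D_j(t)=f_j(t-u_k)-f_j(t-n_j)\,,\qquad f_j(x)=\binom{x+j-1}j\,.$$
As $u_k<n_j\leq p$ for $j\leq k$, we have $D_j(p)\geq0$. This proves the
first assertion.

For the second, note that $f_j(x+1)=(1+j/x)f_j(x)$ for $x>0$, and that
$f_j(y+1)\geq(1+j/x)f_j(y)$ for $0\leq y\leq x$. So for $j<d$ we have
$$D_j(p+1)\leq\Big(1+\frac{d-1}{p-u_k}\Big)D_j(p)\,.$$
If $j=k=d$, then $D_d(t)=\sum_{v=u_d}^{n_d-1}f_{d-1}(t-v)$, and the
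summand with index $v$ grows from $p$ to $p+1$ by the factor
$1+\frac{d-1}{p-v}$. Both $u_k$ and $n_d$ are at most $p/(10d)$, so all
these factors are at most $\rho_-$.
\end{pf}

\section{Stability}

Let $q>p$, and let $V=\bigoplus_{t=p}^qV_t$ be a graded $A$-module with
$\dim V_t=\alpha(t)>0$. A character of the gauge group
$\prod_tGL(V_t)$ which is trivial on the scalars is a vector of integers
$\theta=(\theta_p,\ldots,\theta_q)$ with $\sum\theta_t\alpha(t)=0$. For a
graded subspace $W\subset V$, put $\theta(W)=\sum\theta_t\dim W_t$. By
King's criterion (\cite{King}, and \cite[Proposition~2.1]{BCHR}), the
module $V$ is GIT-(semi)-stable for $\theta$ exactly when
$\theta(W)\mathrel{(\geq)}0$ for all graded submodules $0\neq W\neq V$.

We rewrite this in terms of the {\em densities}
$\delta_t(W)=\dim W_t/\alpha(t)$. Summation by parts gives
\begin{equation}\label{parts}
\theta(W)=\sum_{t=p}^{q-1}c_t\big(\delta_{t+1}(W)-\delta_t(W)\big)\,,
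\qquad c_t=\theta(V_{>t})=\sum_{i>t}\theta_i\alpha(i)\,.
\end{equation}

\begin{defn}
The character $\theta$ is {\em positive} if $c_t>0$ for $p\leq t<q$.
\end{defn}

Since $V_{>t}$ is always a submodule, a character which admits a stable
module is positive.

\begin{ex}
Two characters are singled out in~\cite[Section~2]{BCHR}. The extremal
character has $\theta_p=-\alpha(q)$, $\theta_q=\alpha(p)$, and no other
non-zero entries. For it, $c_t=\alpha(p)\alpha(q)$. The determinant
character has
$c_t=\sum_{i\leq t<j}\alpha(i)\alpha(j)\dim A_{j-i}$. Both are positive.
\end{ex}

\section{Sheaves and their sections}

A sheaf $\F$ with Hilbert polynomial $\alpha$ is (semi)-stable if
$P_{\F'}\mathrel{(\leq)}\frac{e(\F')}r\alpha$ for all subsheaves
$0\neq\F'\neq\F$. This is the notion of Gieseker and Simpson, which is
also the one used in~\cite{BCHR}.

\begin{defn}
A non-zero coherent sheaf $\E$ on $Y$ is {\em dominated} if
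$\dim\E\leq d$, $e(\E)\leq r$, and
$P_{\E'}\leq\frac{e(\E')}r\alpha$ for every subsheaf $\E'\subset\E$.
\end{defn}

A dominated sheaf is pure of dimension $d$. Until
Theorem~\ref{main} we assume $d\geq1$.

\subsection{Projection and leading terms}

Let $\E$ be pure of dimension $d$. Choose $z_0,\ldots,z_d\in A_1$ without
common zero on the support $Z$ of $\E$, taken with its annihilator
scheme structure. They define a finite morphism $\pi:Z\to\pp^d$. The
sheaf $\G=\pi_*\E$ is torsion-free of rank $e(\E)$, and its twists have
the same cohomology as those of $\E$. Every $x\in A_1$ acts as a
homomorphism $\G\to\G(1)$. Since $\OO_Y(1)$ is very ample, a subsheaf
$\G'\subset\G$ comes from a subsheaf of $\E$ if and only if all these
homomorphisms send $\G'$ into $\G'(1)$.

\begin{defn}
A torsion-free sheaf on $\pp^d$ has {\em type $\leq s$} if its
restriction to a general line is a sum of line bundles of degrees at
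most $s$. We say that $\E$ has type $\leq s$ if $\pi_*\E$ does, for some
choice of $\pi$.
\end{defn}

This property passes to non-zero subsheaves. The following lemma is the
only place where the characteristic matters.

\begin{lem}\label{GM}
In characteristic zero, every dominated sheaf has type
$\leq\lfloor|a_{d-1}|/r\rfloor+2r$.
\end{lem}
\begin{pf}
Let $\G_1\subset\ldots\subset\G_l=\G$ be the Harder--Narasimhan
filtration of $\G=\pi_*\E$ for the slope, with slopes
$\mu_1>\ldots>\mu_l$. Let $j$ be the first index with
$\mu_j>\mu_{j+1}+1$, or $j=l$ if there is none. Then
$\Hom\big(\G_j,(\G/\G_j)(1)\big)=0$, so $\G_j$ comes from a subsheaf of
$\E$. A sheaf of rank $e$ and slope $\mu$ on $\pp^d$ has Hilbert
polynomial $e\binom td+e(\mu+d)\binom t{d-1}+\ldots$. Hence
$$\mu_1-(r-1)\leq\mu_j\leq\mu(\G_j)\leq a_{d-1}/r\,.$$
By the Grauert--M\"ulich theorem \cite[Theorem~3.1.2]{HL}, consecutive
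degrees in the splitting of a slope semi-stable torsion-free sheaf on a
general line differ by at most one. Applying this to the factors of the
filtration, we see that all degrees in the splitting of $\G$ are at most
$\mu_1+r-1$.
\end{pf}

\subsubsection{Leading terms}

Let $\G$ be torsion-free on $\pp^d$, of rank $e$ and of type $\leq s$.
Let $y$ be a general point, and choose the coordinates so that
$y=[1:0:\ldots:0]$. Trivialize $\G$ near $y$, and trivialize $\OO(1)$ by
$z_0$. A section of $\G(t)$ becomes an $e$-tuple of power series in
$z_1,\ldots,z_d$. Its terms are indexed by pairs $(\beta,i)$, with
$\beta\in\nn^d$ and $1\leq i\leq e$. We order these pairs by $|\beta|$,
then lexicographically by $\beta$, then by $i$. The {\em leading term}
of a non-zero section is the least pair which occurs in it.

Let $W_t\subset H^0(\G(t))$, for $t\geq p$, be subspaces with
$S_1W_t\subset W_{t+1}$. Let $X_i(t)$ be the set of $\beta$ such that
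$(\beta,i)$ is the leading term of an element of $W_t$.

\begin{lem}\label{lead}
We have $X_i(t)\subset B_{t+s}$ and $X_i(t)^+\subset X_i(t+1)$. Thus the
$X_i(t)$ span a monomial submodule $J\subset S(s)^{\oplus e}$, with
$\dim J_t=\dim W_t$. The image of $W_t$ in the space of $j$-jets at $y$
has dimension $\sum_i|X_i(t)\cap B_j|$.
\end{lem}
\begin{pf}
A non-zero section of $\G(t)$ is non-zero on a general line through $y$.
As $y$ is general, $\G(t)$ splits on this line with degrees at most
$t+s$. So the section vanishes at $y$ to order at most $t+s$.
Multiplication by $z_0$ preserves leading terms, and multiplication by
$z_l$, for $l\geq1$, adds the $l$-th unit vector to $\beta$. The
dimension counts follow by Gaussian elimination.
\end{pf}

\subsection{Regularity}

The induction in the next proof is modelled on Green's
proof~\cite{Green} of Gotzmann's regularity theorem.

\begin{prop}\label{reg}
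Assume~(\ref{sw}). Let $\G$ be a torsion-free sheaf on $\pp^d$ of type
$\leq s$, with Hilbert polynomial $\alpha$. Then $H^i(\G(p))=0$ for all
$i>0$ and $p\geq T$. In particular, $\G$ is $(T+d)$-regular.
\end{prop}
\begin{pf}
We first show that $h^0(\G(p))\leq\alpha(p)$. Suppose not. Apply
Lemma~\ref{lead} to the spaces $W_t=H^0(\G(t))$. By
Lemma~\ref{rho}(iii), Proposition~\ref{mac} applies with $e=r$. It
yields $\bn$ with $\Lambda_\bn(p)=h^0(\G(p))$ and
$\Lambda_\bn\leq\alpha$. So $\Phi_\bn\geq0$ and $\Phi_\bn(p)<0$, which
contradicts Proposition~\ref{lex}.

Next, we claim that $H^i(\G(p))=0$ for $i\geq2$. This is clear if $d=1$.
If $d\geq2$, let $\G'$ be the restriction of $\G(1)$ to a general
hyperplane. It is torsion-free of type $\leq s+1$, with Hilbert
polynomial $\sum_ia_{i+1}\binom ti$. These data satisfy~(\ref{sw}) in
dimension $d-1$, with the same $w$. By induction on $d$, we have
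$H^{i-1}(\G'(t))=0$ for $t\geq T$. So $H^i(\G(t))\to H^i(\G(t+1))$ is
injective for all $t\geq T$, and the claim follows from Serre vanishing.

Finally, $h^1(\G(p))=h^0(\G(p))-\alpha(p)\leq0$.
\end{pf}

\subsection{Growth of sections}

\begin{prop}\label{growth}
Assume~(\ref{sw}), and let $p\geq T$. Let $\E$ be a dominated sheaf of
type $\leq s$, and let $W\subset H^0(\E(p))$ be a non-zero subspace. Then
$$\frac{\dim A_1W}{\alpha(p+1)}\geq\frac{\dim W}{\alpha(p)}\,.$$
If equality holds, and $\delta$ is the common value, then $\E$ has a
subsheaf with Hilbert polynomial $\delta\alpha$.
\end{prop}
\begin{pf}
Let $\rho_0$ be the minimum of $\dim A_1W/\dim W$ over all non-zero
subspaces. If $\rho_0>\rho$, there is nothing to prove. So assume that
$\rho_0\leq\rho$, and let $W$ be any subspace attaining the minimum. We
have to show that $\rho_0=\rho$, and to find the subsheaf. Put
$W_t=A_1^{t-p}W$ and $\G=\pi_*\E$.

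\smallskip
{\em Step 1: jets.} Let $y\in\pp^d$ be a point where $\G$ is locally
free. Let $K\subset W_p$ and $K'\subset W_{p+1}$ consist of the sections
which vanish at $y$ to order greater than $j$. As $A_1$ acts by
homomorphisms $\G\to\G(1)$, we have $A_1K\subset K'$. Hence
$\dim K'\geq\rho_0\dim K$, and so
\begin{equation}\label{jets}
\dim W_{p+1}/K'\leq\rho\dim W_p/K\,.
\end{equation}

Let $e\leq e'$ be the ranks of the $\OO_{\pp^d}$-submodules of $\G$
generated by $W_p$ and by $W_{p+1}$. For $j=0$ and general $y$,
inequality~(\ref{jets}) reads $e'\leq\rho e$. By Lemma~\ref{rho}(i),
$\rho e<e+1$. So $e'=e$, and the two submodules have the same saturation
$\G'\subset\G$. It follows that $A_1$ sends $\G'$ into $\G'(1)$. Thus
$\G'=\pi_*\E'$, for a subsheaf $\E'\subset\E$ of multiplicity $e$, and
$W_t\subset H^0(\E'(t))$ for all $t\geq p$.

Apply Lemma~\ref{lead} to $\G'$ and the spaces $W_t$. We take $y$ so
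general that $\G'$ is a subbundle of $\G$ near $y$, and that $W$ spans
its fibre. Write $X_i=X_i(p)$ and $X_i'=X_i(p+1)$. Then $0\in X_i$ and
$X_i\subset X_i^+\subset X_i'$ for every $i$, and~(\ref{jets}) becomes
\begin{equation}\label{balls}
\sum_{i=1}^e|X_i'\cap B_j|\leq\rho\sum_{i=1}^e|X_i\cap B_j|
\qquad\text{for all $j\geq0$}\,.
\end{equation}

\smallskip
{\em Step 2: no $X_i$ is small.} By~(\ref{balls}) and
Lemma~\ref{rho}(i),
$$|(X_i'\setminus X_i)\cap B_{j+1}|\leq\frac{2dr}p\,|B_{j+1}|\,.$$
On the other hand, $X_i'\cap B_{j+1}$ contains $(X_i\cap B_j)^+$. So
Lemma~\ref{shadow}(i) gives
$$\frac{|X_i\cap B_{j+1}|}{|B_{j+1}|}\geq
\frac{|X_i\cap B_j|}{|B_j|}-\frac{2dr}p\,.$$
The ratio is $1$ for $j=0$, and hence at least $\frac12$ for
$j=\lfloor p/(4dr)\rfloor$. With this $j$, the density
$x_i=|X_i|/|B_N|$ satisfies
\begin{equation}\label{lower}
x_i\geq\frac12\Big(\frac{j+1}{N+1}\Big)^d\geq\frac1{2(5dr)^d}
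\geq\frac1{10dr\,w^{d-1}}\,.
\end{equation}

\smallskip
{\em Step 3: the $X_i$ are almost full.} We have
$\sum|X_i^+|\leq\rho\sum|X_i|$. Lemma~\ref{shadow}(ii) and
Lemma~\ref{rho}(ii) turn this into
$$\sum_ix_i\Big(d+(1-x_i)-\frac d{N+1}\Big)\leq
\Big(d+\frac{5d^2w}{6rp}\Big)\sum_ix_i\,.$$
Using $\sum x_i\leq r$, $rd\leq w/12$ and $p\geq40d^3rw^d$, we obtain
$$\sum_ix_i(1-x_i)\leq\frac{5d^2w}{6p}+\frac{rd}p\leq\frac{d^2w}p
\leq\frac1{40dr\,w^{d-1}}\,.$$
Together with~(\ref{lower}), this shows that $x_i\geq\frac34$ for all
$i$. Substituting back, we find $\sum(1-x_i)\leq1/(30d)$, that is,
\begin{equation}\label{full}
\dim W\geq\Big(e-\frac1{30d}\Big)|B_N|\,.
\end{equation}

\smallskip
{\em Step 4: comparison.} By~(\ref{full}), Proposition~\ref{mac}
applies. It yields $\bn$ with $\dim W=\Lambda_\bn(p)$ and
$\dim W_t\geq\Lambda_\bn(t)$ for $t\geq p$. Since $\E$ is dominated,
\begin{equation}\label{chain}
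\Lambda_\bn\leq P_{\E'}\leq\frac er\alpha\,.
\end{equation}
The segment ending with~(\ref{last}) lies in $B_{p-n_d}$, so
(\ref{full}) implies
$$1-\frac1{30d}\leq\frac{|B_{p-n_d}|}{|B_N|}\leq\frac{p-n_d+1}{p+1}\,.$$
Hence $n_d\leq p/(10d)$. If $\Phi_\bn\neq0$, then Proposition~\ref{lex}
and Lemma~\ref{rho}(i) give $\Phi_\bn(p+1)<\rho\,\Phi_\bn(p)$, and so
$$\dim A_1W\geq\Lambda_\bn(p+1)>\rho\,\Lambda_\bn(p)=\rho\dim W\,.$$
This contradicts $\rho_0\leq\rho$. Therefore $\Phi_\bn=0$, and equality
holds throughout~(\ref{chain}). It follows that
$\dim W=\frac er\alpha(p)$ and $\dim A_1W\geq\frac er\alpha(p+1)$. So
$\rho_0=\rho$, and $\E'$ is the required subsheaf.
\end{pf}

\begin{cor}\label{sections}
For $\E$ as in Proposition~\ref{growth}, we have
$h^0(\E(t))\leq\frac{e(\E)}r\alpha(t)$ for all $t\geq T$.
\end{cor}
\begin{pf}
The sequence $h^0(\E(t))/\alpha(t)$ is non-decreasing for $t\geq T$, and
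its limit is $e(\E)/r$.
\end{pf}

\subsection{Stable sheaves}

\begin{prop}\label{compare}
Assume~(\ref{sw}). Let $\F$ be a sheaf with Hilbert polynomial $\alpha$,
all of whose dominated quotients have type $\leq s$. Let $q>p\geq T+d$,
and let $\theta$ be positive. The following are equivalent:
\begin{items}
\item $\F$ is (semi)-stable,
\item $\F(p)$ is globally generated, and $\Gamma_{[p,q]}\F$ has
dimension vector $\alpha|_{[p,q]}$ and is $\theta$-(semi)-stable.
\end{items}
If these conditions hold, then $\F$ is $p$-regular.
\end{prop}
\begin{pf}
Write $V=\Gamma_{[p,q]}\F$. Suppose that $\F$ is semi-stable. Then it is
dominated, and so it has type $\leq s$. By Proposition~\ref{reg}, it is
$p$-regular. Hence $\F(p)$ is globally generated, and $V$ has dimension
vector $\alpha|_{[p,q]}$. Let $W\subset V$ be a graded submodule. By
Proposition~\ref{growth}, applied in each degree, the densities
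$\delta_t(W)$ are non-decreasing. So $\theta(W)\geq0$
by~(\ref{parts}). If $\theta(W)=0$ and $0\neq W\neq V$, then the
densities have a constant value $\delta$, with $0<\delta<1$. In this
case equality holds in Proposition~\ref{growth} for $W_p$. So $\F$ has a
subsheaf with Hilbert polynomial $\delta\alpha$, and is not stable. This
proves that (i) implies (ii).

Now assume the semi-stable form of (ii), and suppose that $\F$ is not
semi-stable. Divide $\F$ by its largest subsheaf of dimension less than
$d$, and let $\E$ be the last factor in the Harder--Narasimhan filtration
of the result. Then $\E$ is a semi-stable quotient of $\F$ with
$P_\E<\frac{e(\E)}r\alpha$. So $\E$ is dominated, and no non-zero
subsheaf of $\E$ has Hilbert polynomial proportional to $\alpha$. Let
$Q_t$ be the image of $V_t$ in $H^0(\E(t))$. It is non-zero, because
$\F(p)$ is globally generated, and $A_1Q_t\subset Q_{t+1}$. By
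Proposition~\ref{growth}, the sequence $\dim Q_t/\alpha(t)$ is strictly
increasing. So the kernel $W$ of $V\to\Gamma_{[p,q]}\E$ has strictly
decreasing densities, and $\theta(W)<0$. This is a contradiction.

Finally, suppose that $\F$ is semi-stable, but not stable. There is a
subsheaf $\F'$ with $P_{\F'}=\delta\alpha$ and $0<\delta<1$. Both $\F'$
and $\F/\F'$ are dominated and of type $\leq s$. By
Corollary~\ref{sections}, for $t\geq p$,
$$\alpha(t)\leq h^0(\F'(t))+h^0\big((\F/\F')(t)\big)\leq
\delta\alpha(t)+(1-\delta)\alpha(t)\,.$$
So $\Gamma_{[p,q]}\F'$ has constant density $\delta$, and $V$ is not
$\theta$-stable.
\end{pf}

\begin{thm}\label{main}
Let $\kk$ have characteristic zero. Let $q>p\geq p_0(\alpha)$, and let
$\theta$ be positive. Then conditions (i) and (ii) of
Proposition~\ref{compare} are equivalent for every coherent sheaf $\F$
on $Y$ with Hilbert polynomial $\alpha$, and they imply that $\F$ is
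$p$-regular.
\end{thm}
\begin{pf}
If $d=0$, then $\F$ is semi-stable and $p$-regular, and it is stable
exactly when it has length one. A general element of $A_1$ acts
bijectively from each degree of $\Gamma_{[p,q]}\F$ to the next. So
submodules have non-decreasing densities, while subsheaves give
submodules of constant density. The claim follows from~(\ref{parts}).

Let $d\geq1$, and put $h=\|\alpha\|^{1/2^{d-1}}$. Then $r^2\leq h$, and
$|a_{d-l}|\leq h^{2^{l-1}}$ for $1\leq l\leq d$. Take
$$s=\lfloor|a_{d-1}|/r\rfloor+2r\,,\qquad
w=\lceil12(d+3)h\rceil\leq50dh\,.$$
We have $r(s+d)\leq(d+3)h$, so~(\ref{sw}) holds. Since
$41d^3\leq(50d)^{2^{d-1}}$,
$$T+d\leq41d^3r\,(50d)^{2^{d-1}}\|\alpha\|\leq p_0(\alpha)\,.$$
By Lemma~\ref{GM}, Proposition~\ref{compare} applies to every $\F$.
\end{pf}

\begin{cor}
Let $\kk$ have characteristic zero, and let $\mathfrak U$ be a family of
$m$-regular sheaves with Hilbert polynomial $\alpha$. For all
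$q>p\geq\max(m,p_0(\alpha))$ and all positive $\theta$, a member $\F$ of
$\mathfrak U$ is (semi)-stable if and only if $\Gamma_{[p,q]}\F$ is
$\theta$-(semi)-stable.
\end{cor}

In particular, the determinant character selects the same sheaves as the
extremal one. No sheaf changes its stability when the character moves
in the positive cone.

\begin{rmk}
For $q=p+1$, the module is a representation of the Kronecker quiver with
$\dim A_1$ arrows. For fixed $d$ and $p=p_0(\alpha)$, its dimension is
bounded by a polynomial in $|a_0|,\ldots,|a_d|$.
\end{rmk}

\subsection{An amplification}

The Grauert--M\"ulich theorem fails in positive characteristic. Global
generation can take its place.

\begin{thm}
Let $\kk$ have any characteristic, and let $d\geq1$. Let
$q>p\geq r^{2^{d-1}}p_0(\alpha)$, and let $\theta$ be positive. Then
conditions (i) and (ii) of Proposition~\ref{compare} are equivalent for
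every globally generated sheaf $\F$ with Hilbert polynomial $\alpha$.
\end{thm}
\begin{pf}
Let $\E$ be a dominated quotient of $\F$, and let $\G=\pi_*\E$. Consider
the $\OO_{\pp^d}$-submodules of $\G$ generated by $A_1^jH^0(\E)$, for
$j\geq0$. If two consecutive ones have the same rank, their saturation
comes from a subsheaf of $\E$ which contains all global sections, and so
it is $\G$. Hence the ranks increase strictly until they reach $e(\E)$,
and $\G(r-1)$ is generically generated by its sections.

It follows that all degrees in the splitting of $\G$ on a general line
are at least $1-r$. Their sum is at most $|a_{d-1}|$, because $\E$ is
dominated. So $\E$ has type $\leq s=|a_{d-1}|+r^2$. With $h$ as in the
proof of Theorem~\ref{main}, we have $s\leq2h$, and~(\ref{sw}) holds for
$w=\lceil12(d+3)rh\rceil\leq50drh$. Then
$T+d\leq r^{2^{d-1}}p_0(\alpha)$, and Proposition~\ref{compare} applies.
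\end{pf}

\section{Sharpness}

In this section $Y=\pp^d$. We begin with the exponents in $\|\alpha\|$.
The examples are the lexicographic ideals, which are also extremal for
Gotzmann's theorem.

\begin{prop}
Let $0\leq i\leq d-2$, and let
$\alpha(t)=\binom{t+d}d-k\binom{t+i}i$, with $k$ large. There are a
stable sheaf $\I$ with Hilbert polynomial $\alpha$ and an integer
$$n_1=\big(2+o(1)\big)(k/2)^{2^i}\qquad(k\to\infty)\,,$$
such that $H^0(\I(p))$ does not generate $H^0(\I(q))$ whenever
$p<n_1\leq q$.
\end{prop}
\begin{pf}
Take $e=r=1$ and $s=0$. We solve $\Lambda_\bn=\alpha$ by the descending
recursion $n_j=-\gamma_j$, see~(\ref{gamma}). Since
$\Lambda_0=\binom{t+d}d$, we get $n_j=0$ for $j>i+1$, and $n_{i+1}=k$.
For $j\leq i$, the dominant term of $-\gamma_j$ is
$\binom{j-n_{j+1}}2$, because $l+1<2^l$ for $l\geq2$. Hence
$n_j=\big(\frac12+o(1)\big)n_{j+1}^2$. This gives the formula for $n_1$,
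and shows that $0\leq n_d\leq\ldots\leq n_2<n_1$.

Let $m=z_0^{n_d}z_1^{n_{d-1}-n_d}\cdots z_{d-1}^{n_1-n_2}$, a monomial of
degree $n_1$. Let $I\subset S$ be spanned by the monomials whose exponent
vector in $z_0,\ldots,z_{d-1}$ is lexicographically at least that of $m$.
This is a saturated ideal with Hilbert polynomial $\Lambda_\bn=\alpha$.
The associated sheaf $\I$ is torsion-free of rank one, and hence stable.
The monomial $mz_d^{q-n_1}\in I_q$ has no divisor in $I$ of degree less
than $n_1$.
\end{pf}

Thus for $p<n_1$ the sheaf $\I(p)$ is not globally generated. If it has
sections at all, they generate a submodule which destabilizes
$\Gamma_{[p,q]}\I$ for the extremal character, for every $q\geq n_1$. In
this example $\|\alpha\|=|a_i|^{2^i}=(1+o(1))k^{2^i}$. So $p_0(\alpha)$
exceeds the true threshold by at most a factor depending on $d$.

\begin{ex}
The factor $a_d=r$ in~(\ref{pzero}) cannot be omitted. Let $d\geq3$ and
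$r\geq3$. Let $\ell$ be a line, and $Z$ a set of $k$ points off $\ell$.
Put $U=H^0(\OO_\ell(r-1))$, and choose a hyperplane $U_0\subset U$
without base points. Define
$$\F=\ker\big(U\otimes\OO\longrightarrow
\OO_\ell(r-1)\oplus(U/U_0)\otimes\OO_Z\big)\,.$$
Its Hilbert polynomial is $\alpha(t)=r\binom{t+d}d-(t+r)-k$, so that
$\|\alpha\|=k$ for large $k$. A saturated subsheaf of slope zero and rank
$0<e<r$ has the form $\F\cap(U'\otimes\OO)$, with $\dim U'=e$. Its
Hilbert polynomial is $e\binom{t+d}d-t+O(1)<\frac er\alpha$. Hence $\F$
is stable.

Let $\F'=\F\cap(U_0\otimes\OO)$, so that $\F/\F'$ is the ideal sheaf of
$Z$. For $t\geq k+r$, the sheaves $\F'(t)$ and $\F(t)$ have no higher
cohomology, and
$$\frac{h^0(\F'(t))}{\alpha(t)}=
\frac{r-1}r+\frac{(r-1)k-r-t}{r\,\alpha(t)}\,.$$
This is strictly decreasing as long as $t\leq(r-1)k-r$. So if
$k+r\leq p<q\leq(r-1)k-r$, the module $\Gamma_{[p,q]}\F$ is unstable for
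every positive character.
\end{ex}

\begin{ex}
Without a bounded family, global generation has to be part of the
criterion. Let $d\geq2$, and let $D$ be a hypersurface of degree $k>q$.
The sheaf $\OO_D\oplus\OO(-k)$ is not semi-stable. Yet it has the same
Hilbert polynomial as $\OO$, and the same module of sections in the
degrees $p$ to $q$.
\end{ex}

\end{document}
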